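\documentclass[twocolumn,aps,10pt,prl]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}

\begin{document}

\title{Tying the primordial tilt and the tensor amplitude\\ to vacuum stability in SMASH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The SMASH extension of the Standard Model accounts for inflation, dark matter, baryogenesis, neutrino masses and the absence of strong CP violation with one new scale, $v_\sigma\sim10^{11}$ GeV. Its known predictions, $r\gtrsim0.004$ and $n_s\lesssim0.966$, are those of a constant inflaton quartic coupling $\lambda$. We show that the loops which stabilise the electroweak vacuum force $\lambda$ to grow with the inflaton field $\rho$. In the Jordan-frame definition of the model, at leading logarithmic order and for the central values of the directly measured Higgs and top masses, we find $d\ln\lambda/d\ln\rho\geq1/\ln(\rho/v_\sigma)\geq0.046$ at horizon exit. Loops of the heavy fermions cannot cancel this running without destabilising the potential. The minimum tensor-to-scalar ratio then rises to $r\simeq0.0075$, and the spectral index reaches the values preferred by recent cosmic microwave background and baryon acoustic oscillation data, with no new fields or operators. A typical stable point has $n_s\simeq0.972$ and $r\simeq0.014$. The whole predicted range is within reach of ground-based polarisation experiments.
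\end{abstract}

\maketitle

\section{Introduction}

The Standard Model (SM) leaves unexplained the neutrino masses, the smallness of strong CP violation, dark matter, the baryon asymmetry and primordial inflation. Besides, its Higgs quartic coupling turns negative at high energies for the central values of the measured parameters \cite{Buttazzo,Anatomy}. Ballesteros, Redondo, Ringwald and Tamarit showed that one complex scalar, one vector-like quark and three singlet neutrinos, a field content proposed in \cite{Dias}, can address all these problems at once \cite{SMASH,SMASHlong}. Their model, called SMASH, fixes the expansion history after inflation and thus predicts a narrow band for the spectral index $n_s$ and the tensor-to-scalar ratio $r$. The original result was $0.962\lesssim n_s\lesssim0.966$ and $r\gtrsim0.004$, and the update \cite{RT} has the band ending at $n_s=0.967$, $r=0.0037$, both at $k=0.002$ Mpc$^{-1}$. (The rounder limit $r\gtrsim0.01$ quoted in \cite{SMASHlong,SMASHrev} refers to the same tree-level band, and holds on it only for a non-minimal coupling below about $0.1$.)

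Current cosmic microwave background (CMB) data give $n_s=0.9682\pm0.0032$ and $r<0.034$ at $k_*=0.05$ Mpc$^{-1}$. Adding the baryon acoustic oscillations measured by DESI moves the tilt to $n_s=0.9728\pm0.0029$ \cite{Balkenhol}. The two data sets are in mild tension, but their combination lies at least $2.4\sigma$ above the SMASH band.

In this Letter we show that this band is not the prediction of SMASH if the SM vacuum is as unstable as present measurements suggest. Along the inflationary valley the instability can only be cured by loop effects, as noted in \cite{SMASHrev}. We find that these loops must then supply the entire inflaton quartic $\lambda$. A coupling built up by logarithmic running over $L$ e-folds of field value has a logarithmic slope
\begin{equation}
b\equiv\frac{d\ln\lambda}{d\ln\rho}
\end{equation}
of order $1/L$, however small the couplings are. We turn this observation into a lower bound on $b$ by solving the one-loop flow in closed form, and from it we derive a lower bound on $r$.

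It has long been known that a running quartic changes the predictions of non-minimally coupled inflation \cite{BKS,DHW,Okada,Marzola}. The effect has recently been used to raise $n_s$, with $b$ taken as a free parameter \cite{Gialamas,Wolf} or generated in a $B-L$ gauge model \cite{Chakrabarty}; for Peccei-Quinn (PQ) inflation in the light of the new data see also \cite{McDonaldPQ}. Closest in spirit is the finding that Higgs inflation stabilised by TeV-scale quarks gives a larger $n_s$ and $r\sim0.01$, with the suggestion that a large $r$ is generic when new particles stabilise the Higgs potential \cite{McDonaldVQ,McDonald}. What is new here is that in SMASH the sign and the minimum size of $b$ follow from stability, although the model contains adjustable fermion loops of the opposite sign. All our numbers are evaluations of the formulas and inputs given below; no scans or simulations are involved.

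\section{The SMASH model}

The new fields are a complex singlet $\sigma$, three neutrinos $N_i$ and a vector-like quark $Q,\tilde Q$, all charged under a global PQ symmetry. The fermions get their masses from $\frac12Y_i\sigma N_iN_i+y\,\sigma\tilde QQ$. We use a basis in which $Y$ is diagonal and the mixing of $\tilde Q$ with the down-type quarks is absorbed in $y$. Neglecting the electroweak scale, the scalar potential is
\begin{equation}
V=\frac{\lambda_H}{4}h^4+\frac{\lambda_\sigma}{4}(\rho^2-v_\sigma^2)^2+\frac{\lambda_{H\sigma}}{2}h^2(\rho^2-v_\sigma^2),
\end{equation}
where $h$ is the Higgs field in unitary gauge and $\rho=\sqrt2|\sigma|$. Below the mass $m_\rho=\sqrt{2\lambda_\sigma}\,v_\sigma$ one recovers the SM with quartic $\lambda_H-\delta$, where $\delta=\lambda_{H\sigma}^2/\lambda_\sigma$ \cite{Lebedev,EliasMiro}. The singlet couples to the curvature through $\xi|\sigma|^2R$.

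A positive portal coupling leads to too much dark radiation \cite{SMASH,RT}, so we take $\lambda_{H\sigma}<0$. Inflation then follows the valley $h^2=|\lambda_{H\sigma}|\rho^2/\lambda_H$, where
\begin{equation}
V=\frac{\lambda}{4}\rho^4,\qquad\lambda=\lambda_\sigma-\frac{\lambda_{H\sigma}^2}{\lambda_H}.
\end{equation}
We keep the parameter ranges of \cite{SMASH,RT}:
\begin{gather}
3\times10^{10}\,{\rm GeV}\leq v_\sigma\leq1.2\times10^{11}\,{\rm GeV},\nonumber\\
6\times10^{-3}\leq\xi\leq1,\quad\lambda\gtrsim10^{-12},\quad\rho\leq30M_P.
\label{ranges}
\end{gather}

We also keep their definition of the quantum theory: a Jordan-frame action with operators of dimension up to four, renormalised at a field-independent scale. This matters. Subtracting instead in the Einstein frame amounts to adding a tower of operators $\propto\rho^4\ln(1+\xi\rho^2/M_P^2)$ \cite{BS,Hamada}. That is a different model, in which the effect studied here is suppressed.

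On the valley the Higgs mass is $m_h=\sqrt{2|\lambda_{H\sigma}|}\,\rho$, and the top, $W$ and $Z$ masses are comparable. We resum their logarithms by evaluating the couplings at $\mu=m_h$. When the pivot scale exits the horizon, which we denote by a star, $\mu_*\simeq(1$--$3)\times10^{17}$ GeV. This is several hundred times the Jordan-frame Hubble rate, so curvature corrections to the loops are negligible and inflation is single-field. The running of $\xi$ is proportional to $\lambda_{H\sigma}$, $Y_i^2$ and $y^2$, and is negligible too.

\section{Inflation}

We set $M_P=1$ in this section and define
\begin{equation}
s=1+\xi\rho^2,\qquad Z=6+\frac1\xi,\qquad q=4+b\,s.
\end{equation}
The Einstein-frame potential is $U=\lambda(\rho)\rho^4/(4s^2)$, so that $d\ln U/d\ln\rho=q/s$. The canonical field obeys $(d\chi/d\ln\rho)^2=(s-1)(Zs-6)/s^2$. At first order in slow roll, and for any function $b(\rho)$,
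\begin{equation}
r=16\epsilon=\frac{8q^2}{(s-1)(Zs-6)},\qquad\frac{dN}{ds}=\frac{Z-6/s}{2q},
\label{sr}
\end{equation}
where $N$ counts the e-folds before the end of inflation. Since $s_*$ can be of order $100$, a slope $b$ of a few per cent is as important as the tree-level term in $q$.

The Universe expands like radiation as soon as inflation ends \cite{SMASH}. The usual matching of scales \cite{Liddle} then gives $N_*\simeq61.1+\frac14\ln(U_*^2/\varrho_{\rm end})$, where $\varrho_{\rm end}$ is the final energy density. For $0.004\lesssim r\lesssim0.03$ this is $N_*\simeq56$--$57$.\\

{\bf Constant running:} If $b$ is constant, \eqref{sr} integrates to
\begin{equation}
N=\frac{Z}{2b}\ln\frac{q}{q_e}-\frac34\ln\frac{q_e\,s}{q\,s_e},
\label{Nconst}
\end{equation}
where $e$ labels the point with $\epsilon=1$. From $n_s=1-2\epsilon+d\ln\epsilon/dN$,
\begin{equation}
n_s=1-\frac r8-\frac{2s}{Zs-6}\left[\frac{q}{s-1}+\frac{Zq}{Zs-6}-2b\right].
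\label{ns}
\end{equation}
TABLE~\ref{tab:spectra} lists some values. Its $b=0$ columns reproduce the known SMASH band, shifted to $k_*=0.05$ Mpc$^{-1}$.\\

\begin{table}[t]
\caption{\label{tab:spectra}Values of $n_s$ and $10^3r$ from \eqref{sr}--\eqref{ns} for $N_*=56.5$. One more e-fold raises $n_s$ by about $6\times10^{-4}$.}
\begin{ruledtabular}
\begin{tabular}{c|cc|cc|cc}
 & \multicolumn{2}{c|}{$b=0$} & \multicolumn{2}{c|}{$b=0.05$} & \multicolumn{2}{c}{$b=0.07$}\\
$\xi$ & $n_s$ & $10^3r$ & $n_s$ & $10^3r$ & $n_s$ & $10^3r$\\ \hline
1 & 0.9658 & 3.9 & 0.9776 & 8.7 & 0.9811 & 11.5\\
0.3 & 0.9657 & 5.2 & 0.9748 & 9.5 & 0.9777 & 12.0\\
0.1 & 0.9653 & 8.8 & 0.9708 & 12.7 & 0.9727 & 14.6\\
0.03 & 0.9644 & 20.9 & 0.9664 & 24.5 & 0.9672 & 26.0
\end{tabular}
\end{ruledtabular}
\end{table}

{\bf General running:} A lower bound on $r$ does not need constant $b$. It is enough that $b_*>0$ and that $\lambda$ be convex in $\ln\rho$ during inflation. Both facts are established in the next section.

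Let $x=\ln(\rho_*/\rho)$ and consider the stretch $2\leq s\leq s_*$. Inflation ends at $s\lesssim2$ for $\xi\leq1$, so this stretch lasts at most $N_*$ e-folds. By \eqref{ranges} it has $x\leq\ln30$. Suppose first that $b_*\leq0.2$, so that $b_*(1+x)<1$. A convex function lies above its tangent and has an increasing slope, which gives $b\leq b_*/(1-b_*x)$. Moreover,
\begin{equation}
\frac{x}{1-b_*x}\leq x+x^2\leq\frac{e^{2x}-1}{2}\leq\frac{s_*}{s}-1,
\end{equation}
where the last step uses $s_*/s-1=(1-1/s)(e^{2x}-1)$. Hence $b\leq b_*+b_*^2(s_*/s-1)$, or
\begin{equation}
q\leq c+\bar b\,s,\qquad\bar b=b_*(1-b_*),\quad c=4+b_*^2s_*,
\end{equation}
with equality at $s_*$. Inserting this in \eqref{sr} and using $c\geq4$,
\begin{equation}
N_*\geq\frac{Z}{2\bar b}\ln\frac{q_*}{c+2\bar b}-\int_2^\infty\frac{3\,ds}{s(4+\bar bs)}.
\end{equation}
Therefore $\ln(q_*/c)\leq w$, with
\begin{equation}
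w=\frac{2\bar b}{Z}\left[N_*+\frac34\ln\left(1+\frac{2}{\bar b}\right)\right]+\frac{\bar b}{2}.
\end{equation}
Finally, $q_*/s_*=\bar b/(1-c/q_*)$ and $r\geq8(q_*/s_*)^2/Z$, so
\begin{equation}
r\geq\frac{8\,\bar b^{\,2}}{Z\,(1-e^{-w})^2}.
\label{rbound}
\end{equation}
If instead $b_*>0.2$, then $r\geq8(0.2+4/s_*)^2/Z$ with $s_*\leq1+900\xi$, which exceeds $0.02$ throughout \eqref{ranges}.

\section{Stability}

Let a dot denote $d/dt$, with $t=\ln(\mu/m_\rho)/(16\pi^2)$, and write $P=\lambda_{H\sigma}^2$. The couplings $\lambda_\sigma$, $|\lambda_{H\sigma}|$, $Y_i^2$ and $y^2$ are below about $10^{-4}$, and so are the squared Dirac Yukawas of an untuned seesaw. Dropping terms suppressed by them, the one-loop equations \cite{SMASHlong} are
\begin{align}
\dot\lambda_H&=24\lambda_H^2+\Gamma\lambda_H+G,\label{rgH}\\
\dot P&=(24\lambda_H+\Gamma)P,\label{rgP}\\
\dot\lambda_\sigma&=8P-\Phi,\label{rgS}
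\end{align}
where
\begin{align}
\Gamma&=12y_t^2-9g^2-3g'^2,\qquad\Phi=6y^4+\textstyle\sum_iY_i^4,\nonumber\\
G&=\tfrac34g^4+\tfrac38(g^2+g'^2)^2-6y_t^4.
\end{align}
For the inflaton quartic they give
\begin{equation}
\dot\lambda=PB-\Phi,\qquad B\equiv8+G/\lambda_H^2.
\label{beta}
\end{equation}
As a check, \eqref{beta} equals $2\,{\rm Str}\,m^4/\rho^4$ on the valley, as the Coleman-Weinberg formula requires \cite{CW}. The term $8P$ comes from the Higgs boson.

Each heavy fermion contributes between its mass in the vacuum and its mass at $\rho_*$. At leading logarithmic order, this is an interval of length
\begin{equation}
L\equiv\ln(\rho_*/v_\sigma)\leq21.6
\label{L}
\end{equation}
in $\ln\mu$. The $Y_i$ are constant to our accuracy and QCD makes $y$ decrease, so
\begin{equation}
\int\Phi\,dt\geq\frac{\Phi_*L}{16\pi^2}.
\label{ferm}
\end{equation}

{\bf Solution of the flow:} Let $\lambda_0(t)$ be the solution of \eqref{rgH} that starts from the SM value, $\lambda_0(0)=\lambda_H(0)-\delta(0)$. It is the quartic that the Higgs would have without the portal. The difference $D=\lambda_H-\lambda_0$ starts at $D(0)=P(0)/\lambda_\sigma(0)$ and obeys
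\begin{equation}
\dot D=(24\lambda_H+24\lambda_0+\Gamma)D.
\label{rgD}
\end{equation}
Comparing with \eqref{rgP},
\begin{equation}
P=\lambda_\sigma(0)\frac DK,\qquad K(t)=\exp\left(24\int_0^t\lambda_0\,dt'\right).
\label{Psol}
\end{equation}
Integrating \eqref{rgS} and subtracting $P/\lambda_H$, we obtain
\begin{equation}
\lambda=\frac{\lambda_\sigma(0)}{K}\left(K-1+\frac{\lambda_0}{\lambda_H}\right)+\int(8P-\Phi)\,dt.
\label{exact}
\end{equation}
This identity contains the mechanism. The factor $K$ stays within a few per cent of one. Once $\lambda_0$ is sufficiently negative, so is the first term, and all of $\lambda$ must come from the integral.

The Higgs part of that integral can be bounded in closed form. Define
\begin{equation}
E(t)=e^{-\int_t^{t_*}(48\lambda_0+\Gamma)dt'},\qquad I=\int_0^{t_*}E\,dt.
\end{equation}
Then \eqref{rgD} reads $d(E/D)/dt=-24E$, whence
\begin{equation}
D(t)=\frac{D_*E(t)}{1+24D_*\int_t^{t_*}E\,dt'}
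\label{Dsol}
\end{equation}
and $24\int_0^{t_*}D\,dt=\ln(1+24D_*I)$. The quartic $\lambda_0$ changes sign once, from positive to negative, so $K(t)\geq\min(1,K_*)$. Let $\ell=-\lambda_0(t_*)$ and choose any $\kappa\geq\max(K_*-1,0)$. Dividing \eqref{exact} by $P_*$ and using \eqref{ferm} and \eqref{Psol}, we get
\begin{equation}
\frac{\lambda_*}{P_*}\leq W-\frac{\Phi_*}{P_*}\frac{L}{16\pi^2},
\label{upper}
\end{equation}
\begin{equation}
W=\frac{\kappa}{D_*}+\frac{1+\kappa}{3D_*}\ln(1+24D_*I)-\frac{\ell}{D_*(D_*-\ell)}.
\label{W}
\end{equation}

{\bf Lower bound on the running:} We introduce
\begin{equation}
b_0=\frac{B_*}{16\pi^2W},\qquad f=\frac{\Phi_*}{P_*B_*}.
\label{b0}
\end{equation}
Stability, $\lambda_*>0$, requires $W>0$, and we check below that this implies $B_*>0$. Thus $f\geq0$ is the fraction of the other loops that the heavy fermions cancel in \eqref{beta}. By \eqref{upper}, stability also requires $f\,b_0L<1$. Since $b_*=\dot\lambda_*/(16\pi^2\lambda_*)$, for $f<1$ we arrive at
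\begin{equation}
b_*\geq b_0\,\frac{1-f}{1-f\,b_0L}.
\label{master}
\end{equation}
If $b_0L\geq1$, then $f<1$ is automatic and the fraction in \eqref{master} is at least one. Hence
\begin{equation}
b_0L\geq1\quad\Longrightarrow\quad b_*\geq b_0\geq\frac1L\geq0.046
\label{main}
\end{equation}
for every stable choice of $\Phi$. The fermions reduce $\lambda$ by a larger fraction than they reduce its slope, so they cannot lower $b_*$ below $b_0$.\\

\begin{table}[t]
\caption{\label{tab:SM}Approximate SM functions, from one-loop evolution of the Planck-scale couplings given in the text.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\mu$ [GeV] & $\lambda_0$ & $\Gamma$ & $G$\\ \hline
$10^{5}$ & $0.047$ & $2.0$ & $-1.2$\\
$10^{7}$ & $0.0225$ & $0.9$ & $-0.67$\\
$10^{9}$ & $0.0077$ & $0.2$ & $-0.40$\\
$10^{11}$ & $-0.0013$ & $-0.25$ & $-0.24$\\
$10^{13}$ & $-0.0066$ & $-0.59$ & $-0.14$\\
$10^{15}$ & $-0.0093$ & $-0.85$ & $-0.070$\\
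$10^{17}$ & $-0.0103$ & $-1.06$ & $-0.024$
\end{tabular}
\end{ruledtabular}
\end{table}

{\bf Evaluation:} At given $m_\rho$ and $\mu_*$, the quantity $b_0$ depends on SM data and on the single variable $D_*$. We take $m_t=172.56$ GeV, a Higgs mass of $125.2$ GeV and $\alpha_s(m_Z)=0.1180$. The three-loop extrapolation of \cite{Buttazzo} then gives $\lambda_0=-0.0100$, $y_t=0.380$, $g_3=0.487$, $g=0.506$ and $g'=0.477$ at $1.22\times10^{19}$ GeV. Running down from there yields TABLE~\ref{tab:SM}. It agrees with the minimum $\lambda_0\simeq-0.011$ near $10^{17}$ GeV reported in \cite{Anatomy}.

We assume $m_Q\gtrsim10^8$ GeV. Through the gauge couplings, $Q$ then lowers $y_t^2$ at $\mu_*$ by at most about $2\%$. This raises $\lambda_0$ by about $6\times10^{-4}$ and makes $G$ less negative. Rounding against our conclusion, we use
\begin{equation}
\ell=0.0095,\qquad G_*=-0.025,\qquad I=1.1\,t_*
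\label{inputs}
\end{equation}
at $\mu_*=10^{17}$ GeV, the last because TABLE~\ref{tab:SM} gives $E\leq1.10$. It also gives $\ln K_*\simeq0.020$, $0.006$ and $-0.003$ for $m_\rho=10^5$, $10^6$ and $10^7$ GeV. By \eqref{Psol} and the definitions of $\mu_*$ and $m_\rho$,
\begin{equation}
L=\ln\frac{\mu_*}{m_\rho}-\frac14\ln\frac{D_*}{K_*\lambda_\sigma(0)}.
\end{equation}
For each $m_\rho$ we take the smallest $\lambda_\sigma(0)$ compatible with \eqref{ranges}, which minimises $L$.

\begin{table}[t]
\caption{\label{tab:bound}Minimum of $b_0$ over $D_*$, from \eqref{W}, \eqref{b0} and \eqref{inputs}, and its location. $L$ is evaluated at $D_*=0.3$. It is larger for smaller $D_*$, while for larger $D_*$ the growth of $b_0$ outweighs its decrease.}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$m_\rho$ [GeV] & $\lambda_\sigma(0)$ & $\kappa$ & $L$ & $D_*$ & $b_0$ & $b_0L$\\ \hline
$10^5$ & $5\times10^{-12}$ & 0.022 & 21.4 & 0.18 & 0.047 & 1.01\\
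$10^6$ & $3.5\times10^{-11}$ & 0.008 & 19.6 & 0.22 & 0.056 & 1.10\\
$10^7$ & $3.5\times10^{-9}$ & 0 & 18.5 & 0.25 & 0.065 & 1.19
\end{tabular}
\end{ruledtabular}
\end{table}

The outcome is shown in TABLE~\ref{tab:bound}. The condition $b_0L\geq1$ holds from the lightest allowed singlet upwards, with a margin that grows with $m_\rho$. Raising $\mu_*$ to $3\times10^{17}$ GeV widens the margin and changes $b_0$ by about $2\%$ or less.\\

{\bf Convexity:} With these inputs, $W>0$ requires $\lambda_H(\mu_*)=D_*-\ell>0.07$, which gives $B_*>0$ as claimed. For $\mu_*/30\leq\mu\leq\mu_*$ we have $\Gamma>-1.2$, $-0.06\lesssim G\leq0$ and $\dot G>1$, and \eqref{rgH} keeps $\lambda_H>0.06$. Differentiating \eqref{beta},
\begin{align}
\ddot\lambda={}&P\,(24\lambda_H+\Gamma)\left(8-\frac{G}{\lambda_H^2}\right)\nonumber\\
&+\frac{P}{\lambda_H^2}\left(\dot G-\frac{2G^2}{\lambda_H}\right)-\dot\Phi.
\end{align}
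None of the three terms is negative in this window, so $\lambda$ is convex, as \eqref{rbound} requires.\\

{\bf Accuracy and the top mass:} Finite one-loop terms and two-loop running are beyond our approximation. They shift the logarithms by numbers of order one and $\ell$ by about $10^{-3}$, which we estimate as $5$--$10\%$ in $b_0$. This exceeds the margin in the first row of TABLE~\ref{tab:bound}, which corresponds to $\xi\simeq0.02$ and $r\simeq0.03$, and is comparable to the margin in the second.

A lighter top can also spoil the condition $b_0L\geq1$. The inequality \eqref{master} remains valid in that case, and a small $b_*$ then requires an almost complete cancellation by the fermions. Consider the central pole mass from cross sections, $m_t=172.1\pm0.6$ GeV (see \cite{McDonald}). For $m_\rho=10^6$ GeV the inputs become $\ell=0.0065$, $\kappa=0.019$ and $G_*=-0.021$, giving $b_0\geq0.047$ and $b_0L\geq0.92$. Then $b_*\gtrsim0.036$ and $r\gtrsim0.0065$, unless $f>0.8$. For $m_t\lesssim171$ GeV the SM needs no stabilisation, and our argument gives no bound.

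\section{Primordial spectra}

The right-hand side of \eqref{rbound} increases with $\bar b$. At $b_*=0.046$ it also increases with $Z$ over the range \eqref{ranges}. Setting $Z=7$ and $N_*=57$ gives $w=0.773$, and we conclude that
\begin{equation}
r>0.0075
\label{floor}
\end{equation}
whenever \eqref{main} holds. This is about twice the tree-level minimum. For the second and third rows of TABLE~\ref{tab:bound} the limit rises to $0.0087$ and $0.0098$.

The tilt is no longer capped at $0.966$. TABLE~\ref{tab:spectra} shows that $n_s\simeq0.973$ is reached for $\xi\simeq0.1$--$0.2$, well inside the region allowed by perturbative unitarity. The variation of $b$ corrects those entries by terms of order $Z^{-1}db/d\ln\rho$. Convexity implies $db/d\ln\rho\geq-b^2$, so it can lower them by only about $10^{-3}$.

The running can also be read off from the CMB. For $s_*\gg1$, Eqs.~\eqref{sr}--\eqref{ns} take the form found in \cite{BKS} for Higgs inflation. Eliminating $\xi$ from it,
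\begin{equation}
1-n_s-\frac r8\simeq\frac{2}{\bar N}\frac{u}{e^u-1},\qquad b\simeq\frac{\bar Nr}{4}\frac{(1-e^{-u})^2}{u},
\label{invert}
\end{equation}
where $u=2b\bar N/Z$ and $\bar N\simeq60$ absorbs the subleading terms of \eqref{Nconst}. These relations recover the non-zero values of $b$ in TABLE~\ref{tab:spectra} to about $3\%$ for $\xi\geq0.1$. For $n_s=0.9728$ they give $r\simeq0.22\,b\gtrsim0.010$. A smaller tilt requires a larger tensor amplitude: $r\gtrsim0.017$ for $n_s=0.9682$.\\

{\bf A stable example:} Take $v_\sigma=10^{11}$ GeV, with $\lambda_\sigma=10^{-10}$ and $\lambda_{H\sigma}=-3.7\times10^{-6}$ at $m_\rho=1.4\times10^6$ GeV. Let $Y_i=2\times10^{-3}$ and $y(m_Q)=1.4\times10^{-3}$. From \eqref{Psol} and \eqref{Dsol}, $D_*\simeq0.30$ and $P_*\simeq3\times10^{-11}$. Along the flow $P$ grows from $0.46P_*$, while $\Phi$ never exceeds $2.4P_*$ and ends at $1.75P_*$.

The integrand in \eqref{exact} is therefore positive, and $K\geq1$, so $\lambda>0$ as long as $\lambda_0\geq0$. When $\lambda_0$ changes sign the integral already exceeds $0.15P_*$. Beyond that point $|\lambda_0|/\lambda_H<0.04$, so the first term stays above $-0.14P_*$. The potential is thus stable at all intermediate scales. At the pivot $\lambda_*\simeq0.6P_*$ and $b_*\simeq0.065$. The normalisation $\lambda_*=6\pi^2A_s\,r\,\xi^2s_*^2/(s_*-1)^2$, with $A_s=2.1\times10^{-9}$, fixes $\xi\simeq0.1$, and
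\begin{equation}
n_s\simeq0.972,\qquad r\simeq0.014.
\end{equation}

{\bf A published benchmark:} The second benchmark of \cite{RT} satisfies the stability conditions with two-loop running, and offers an independent check. It has $\lambda_{H\sigma}=-2.4\times10^{-5}$, $\lambda_H=0.15$, $Y_i=4.5\times10^{-3}$ and $y=3.6\times10^{-3}$ at $1.2\times10^{11}$ GeV. It also has $\lambda=5.3\times10^{-10}$ at $\mu=8.4M_P$, where $G>0$. Since $P$ grows and $\Phi$ falls, inserting the low-scale values in \eqref{beta} already shows that $b>0.028$. Including their evolution, which multiplies $P$ by $1.5$ and $y^4$ by $0.35$, gives $b\simeq0.065$, in line with TABLE~\ref{tab:bound}. The value $r=0.0037$ quoted for this point is the one that \eqref{sr} gives for $b=0$.

\section{Reheating, dark matter and baryogenesis}

We have changed neither the fields nor the interactions of SMASH, and we take its later cosmology from \cite{SMASH,SMASHlong,RT} without rederiving it. The singlet quartic, portal and Yukawa couplings of our example lie between those of the two benchmarks for which reheating was simulated in \cite{RT}. While the inflaton oscillates, the running shifts its equation of state from $1/3$ by about $b/9$. Over the few e-folds before fragmentation, this changes $N_*$ by less than $0.1$ for the slopes in TABLE~\ref{tab:spectra}. The example has an axion mass of $57\,\mu$eV, inside the dark matter window of \cite{SMASH}. Its singlet neutrinos weigh about $1.4\times10^8$ GeV, so leptogenesis needs a resonant enhancement, as in the original proposal.

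\section{Future perspectives}

Vacuum stability and the primordial spectra cannot be treated separately in SMASH. For the measured masses, the loops that keep the potential positive also raise $n_s$ and $r$. The model can thus accommodate the larger tilt suggested by CMB and DESI data, and it becomes easier to exclude.

The BICEP Array and the Simons Observatory have a projected $95\%$ reach of $r<0.006$ \cite{RT}. At tree level such a limit would leave all of $\xi\gtrsim0.2$ open. By \eqref{floor}, it would instead rule out SMASH for the present central top mass. With $\sigma(r)\simeq10^{-3}$ and $\sigma(n_s)\simeq2\times10^{-3}$, expected in the next decade \cite{Balkenhol}, a detection would measure $b$ through \eqref{invert} and test \eqref{main} directly.

The main limitation of the argument is its dependence on the depth of the SM instability. Better measurements of $m_t$ and $\alpha_s$, together with one-loop matching at $m_\rho$, would settle the condition $b_0L\geq1$ where its margin is small.

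\begin{thebibliography}{99}

\bibitem{Buttazzo} D.~Buttazzo, G.~Degrassi, P.~P.~Giardino, G.~F.~Giudice, F.~Sala, A.~Salvio and A.~Strumia, JHEP {\bf 12} (2013) 089, arXiv:1307.3536.

\bibitem{Anatomy} {\it The Anatomy of Electroweak Symmetry Breaking: The Higgs sector after the LHC}, arXiv:2612.19889.

\bibitem{Dias} A.~G.~Dias, A.~C.~B.~Machado, C.~C.~Nishi, A.~Ringwald and P.~Vaudrevange, arXiv:1403.5760.

\bibitem{SMASH} G.~Ballesteros, J.~Redondo, A.~Ringwald and C.~Tamarit, Phys.\ Rev.\ Lett.\ {\bf 118}, 071802 (2017), arXiv:1608.05414.

\bibitem{SMASHlong} G.~Ballesteros, J.~Redondo, A.~Ringwald and C.~Tamarit, JCAP {\bf 08} (2017) 001, arXiv:1610.01639.

\bibitem{RT} A.~Ringwald and C.~Tamarit, arXiv:2203.00621.

\bibitem{SMASHrev} G.~Ballesteros, J.~Redondo, A.~Ringwald and C.~Tamarit, arXiv:1904.05594.

\bibitem{Balkenhol} L.~Balkenhol {\it et al.}, arXiv:2512.10613.

\bibitem{BKS} A.~O.~Barvinsky, A.~Yu.~Kamenshchik and A.~A.~Starobinsky, arXiv:0809.2104.

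\bibitem{DHW} A.~De Simone, M.~P.~Hertzberg and F.~Wilczek, Phys.\ Lett.\ B {\bf 678}, 1 (2009), arXiv:0812.4946.

\bibitem{Okada} N.~Okada, M.~U.~Rehman and Q.~Shafi, arXiv:1005.5161.

\bibitem{Marzola} L.~Marzola and A.~Racioppi, JCAP {\bf 10} (2016) 010, arXiv:1606.06887.

\bibitem{Gialamas} I.~D.~Gialamas, A.~Karam, A.~Racioppi and M.~Raidal, arXiv:2504.06002.

\bibitem{Wolf} W.~J.~Wolf, JCAP {\bf 02} (2026) 088, arXiv:2506.12436.

\bibitem{Chakrabarty} N.~Chakrabarty, arXiv:2612.31280.

\bibitem{McDonaldPQ} J.~McDonald, arXiv:2603.29780.

\bibitem{McDonaldVQ} J.~McDonald, arXiv:2505.07488.

\bibitem{McDonald} J.~McDonald, arXiv:2612.15398.

\bibitem{Lebedev} O.~Lebedev, arXiv:1203.0156.

\bibitem{EliasMiro} J.~Elias-Mir\'o, J.~R.~Espinosa, G.~F.~Giudice, H.~M.~Lee and A.~Strumia, arXiv:1203.0237.

\bibitem{BS} F.~Bezrukov and M.~Shaposhnikov, JHEP {\bf 07} (2009) 089, arXiv:0904.1537.

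\bibitem{Hamada} Y.~Hamada, H.~Kawai, Y.~Nakanishi and K.~Oda, Phys.\ Rev.\ D {\bf 95}, 103524 (2017), arXiv:1610.05885.

\bibitem{Liddle} A.~R.~Liddle and S.~M.~Leach, arXiv:astro-ph/0305263.

\bibitem{CW} S.~Coleman and E.~Weinberg, Phys.\ Rev.\ D {\bf 7}, 1888 (1973).

\end{thebibliography}

\end{document}
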